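\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A Hard-Rod Proof of the Bi-Hamiltonian Structure of the Ablowitz--Ladik Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ercolani and Lozano showed that the AL (Ablowitz--Ladik) flows commute, are generated by a recursion operator $\cR=\ck\cj^{-1}$, and are Hamiltonian for both the standard Poisson operator $\cj$ and a non-local almost Poisson operator $\ck$. This paper gives a short, self-contained proof of their theorem, for square-summable potentials. The Hamiltonians are read off from the partition function of disjoint rods on the lattice. Then: (a) the resolvent identities come from moving the end of a rod by one site; (b) the kernel condition and the commutativity of the flows reduce to the fact that a rod has one left end and one right end.
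\end{abstract}
\bigskip

\noindent{\small{\bf Keywords:} discrete integrable equations, recursion operators, Lenard relations, hard rods, bi-Hamiltonian structures.}

\section{Introduction}

The Ablowitz--Ladik (AL) system \cite{AL},
\begin{equation}
i(q_k)_t=(1-q_kr_k)(q_{k+1}+q_{k-1}),\qquad
-i(r_k)_t=(1-q_kr_k)(r_{k+1}+r_{k-1}),\label{AL}
\end{equation}
becomes the integrable discrete non-linear Schr\"odinger (NLS) equation when $r=-\overline q$. Continuous NLS has a second Hamiltonian structure, found by Magri \cite{Magri}. Ercolani and Lozano \cite{EL} constructed a lattice counterpart $\ck$ from an operator $L$ of Chiu and Ladik \cite{CL}, and proved that the resulting hierarchy is \emph{bi-Hamiltonian}, in the sense that it obeys the Lenard relations for $\cj$ and $\ck$.

Their proof has two substantial steps. The first is a pair of \emph{resolvent identities}, which say that the powers of $L$ produce gradients. It uses Jost solutions, variation of constants, and a computation with nested sums of squared eigenfunctions. The second is a \emph{kernel condition}, which says that $L+L^{-1}$ agrees with a suitable adjoint along the hierarchy. It takes another computation of the same kind.

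Other routes to the Hamiltonian theory of AL are known. Gerdjikov, Ivanov and Kulish \cite{GIK} use the completeness of squared solutions. Zhang and Chen \cite{ZC} obtain a multi-Hamiltonian structure by proving that the recursion operator is hereditary. Gesztesy, Holden, Michor and Teschl \cite{GHMT} expand the Green's function of a five-diagonal Lax operator (see also \cite{HKV}), and Cafasso and Yang \cite{CY} prove commutativity with matrix resolvents. Three compatible Hamiltonian operators, in other variables, are given in \cite{LLQZ}.

The goal of this paper is to prove the whole theorem of \cite{EL} (Theorem \ref{THM:main} below) with no spectral theory, no hereditary property, and no result quoted from these works. We write the generating function of the Hamiltonians as a sum over configurations of disjoint rods, and sort the configurations by what they do at one site. Two direct algebraic lemmas about $L$ do the rest.

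Several ingredients are borrowed. The sum over rods is the familiar multilinear expansion of a scattering coefficient, as in \cite{TT}. Writing the AL recursion operator as a quotient of two simpler operators is an idea found in \cite{ZC,ZNBC}. The relations \eqref{slide} below are a form of the stationary zero-curvature equations of \cite{GHMT,CY} and of \cite[Appendix II]{EL}. What we add is the counting argument, which yields these relations, their gradient character and the vanishing of their boundary terms all at once, and the short passage from there to the kernel condition.

The plan is as follows. Section 2 contains the two lemmas about $L$. Section 3 introduces the rods and proves the resolvent identities. Section 4 recalls $\cR$ and $\ck$ and deduces the theorem. Numbered statements of \cite{EL} refer to its arXiv version.

\section{Operator Preliminaries}

We first write the Chiu--Ladik operators in compact form. We then factor $L$, and use the factorization to measure how far $L$ is from being self-adjoint.

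\subsection{The phase space and the Chiu--Ladik operators}

Let $\cv=\ell^2(\Z)\times\ell^2(\Z)$, with complex entries, and put
$$
w=1-qr,\qquad \cc=\{(q,r)^T\in\cv:\ w_k\neq0\mbox{ for all }k\}.
$$
This open subset of $\cv$ contains the rapidly decaying potentials considered in \cite{EL}. At each of its points $w$ and $1/w$ are bounded. Sequences are multiplied site by site, $f^\pm_k=f_{k\pm1}$, and $\sum f$ is the sum over $\Z$. For summable $f$, the tail sum $(J^+f)_k=\sum_{j\ge k}f_j$ is the only sequence $F$ with $F-F^+=f$ that tends to $0$ at $+\infty$.

To $Y=(u,v)^T\in\cv$ we attach the bounded sequences
$$
A=J^+\Big(\frac{qu-rv}{w}\Big),\qquad B=J^+(qu^--rv^+),\qquad C=J^+(qu^+-rv^-),
$$
and we define bounded operators on $\cv$ by
\begin{equation}
LY=\bpm u^--wr^-A-rB\\ v^+-wq^+A^+-qB^+\epm,\qquad
\hat LY=\bpm u^++wr^+A^++rC^+\\ v^-+wq^-A+qC\epm.\label{L}
\end{equation}
These are the operators called $L$ and $L^{-1}$ in \cite[Section 3.1]{EL}, with the summation constants set to zero as they are there. (Each extra local term displayed there removes the first summand of a tail sum, and has been absorbed in \eqref{L}.)

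By the \emph{exchange} we mean swapping $q$ with $r$ and, at the same time, the two components of every vector. It sends $A$ to $-A$ and $B$ to $-C$, so it interchanges $L$ and $\hat L$.

\subsection{A factorization of $L$}

Define
$$
PY=\bpm u+rA\\ v+qA^+\epm,\qquad NY=\bpm u-rA^+\\ v-qA\epm,\qquad DY=\bpm u^-\\ v^+\epm.
$$
The exchange interchanges $P$ with $N$, and $D$ with $D^{-1}$.

\begin{lem}\label{LEM:factor}
The operators $P$ and $N$ are injective, $PL=DN$, and $\hat L=L^{-1}$.
\end{lem}

\pf If $PY=0$, then $w(A-A^+)=qu-rv=-qr(A-A^+)$. Hence $A=A^+$, so $A=0$ and $Y=0$.

Write $LY=(\tilde u,\tilde v)^T$. Since $qu^--rv^+=B-B^+$, formula \eqref{L} gives
$$
q\tilde u-r\tilde v=w\big[(B-qr^-A)-(B-qr^-A)^+\big].
$$
The first tail sum attached to $LY$ is therefore $\tilde A=B-qr^-A$. Using $w+qr=1$, we get
$$
\tilde u+r\tilde A=u^--r^-A=(u-rA^+)^-,\qquad
\tilde v+q\tilde A^+=v^+-q^+A^+=(v-qA)^+,
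$$
which is $PL=DN$. By the exchange, $N$ is injective and $N\hat L=D^{-1}P$. Thus $PL\hat L=P$ and $N\hat LL=N$, and we may cancel $P$ and $N$. \epf

\subsection{A Green identity for $L$}

For $Y=(u,v)^T$ and $Y'=(u',v')^T$ let $Y\wedge Y'=uv'-vu'$, and set
$$
\omega(Y,Y')=\sum\frac{Y\wedge Y'}{w},\qquad Y_0=\bpm r\\ q\epm,\qquad
c(Y)=\omega(Y,Y_0)=\lim_{k\to-\infty}A_k .
$$
The skew form $\omega$ identifies $\cv$ with its dual. Every bounded operator $T$ therefore has an adjoint $T^\dagger$, defined by $\omega(TY,Y')=\omega(Y,T^\dagger Y')$, and $T^{\dagger\dagger}=T$.

\begin{lem}\label{LEM:green}
For all $Y,Y'\in\cv$,
$$
\omega(LY,Y')-\omega(Y,LY')=c(LY)\,c(Y')+c(Y)\,c(LY').
$$
\end{lem}

\pf Let $s=A-A^+=(qu-rv)/w$, and define $A'$, $s'$ from $Y'$ in the same way. Expanding,
$$
PY\wedge NY'=Y\wedge Y'-qr(AA'-A^+A'^+)-(quA'-rvA'^+)-(qu'A^+-rv'A).
$$
The last two brackets equal $wsA'+rvs'$ and $ws'A^+-rv's$. Since $sA'+s'A^+=AA'-A^+A'^+$ and $v's-vs'=q(Y\wedge Y')/w$, this becomes
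$$
PY\wedge NY'=\frac{Y\wedge Y'}{w}-(AA'-A^+A'^+).
$$
Replace $Y$ by $LY$, use $PL=DN$, and sum over $\Z$:
$$
\omega(LY,Y')=\sum DNY\wedge NY'+c(LY)\,c(Y').
$$
The sum on the right is skew in $Y$ and $Y'$, because $\sum DZ\wedge Z'=\sum(z_1^-z_2'-z_1'^-z_2)$ for any $Z=(z_1,z_2)^T$, $Z'=(z_1',z_2')^T$. Adding the same formula with $Y$ and $Y'$ interchanged proves the lemma. \epf

\section{A Hard-Rod Approach to the Constants of Motion}

In this section we write down the Hamiltonians and show that $L$ carries the gradient of each to the gradient of the next.

\subsection{The partition function $a$}

A \emph{rod} is an interval of integers $[j,k]$ with $j<k$, and its weight is $r_jq_k\lambda^{k-j}$. A \emph{configuration} is a finite set of rods, no two of which share a site. Its weight is the product of the weights of its rods. The total weight of all configurations is
\begin{equation}
a(\lambda)=1+\sum_{m\ge1}\ \sum_{j_1<k_1<\cdots<j_m<k_m}\ \prod_{l=1}^m r_{j_l}q_{k_l}\lambda^{k_l-j_l}.\label{a}
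\end{equation}
For $|\lambda|<1$, the Cauchy--Schwarz inequality bounds the sum of the absolute weights of all rods by $M=\|q\|\,\|r\|\,|\lambda|/(1-|\lambda|)$. Configurations of $m$ rods thus contribute at most $M^m/m!$. It follows that $a$ is holomorphic in $(\lambda,q,r)$, and that the termwise differentiations and rearrangements below are legitimate.

Let $\hat a$ be $a$ with $q$ and $r$ swapped. Since $a(0)=1$, we can define holomorphic functionals $H_n$, $n\in\Z$, by
\begin{equation}
\log a=\sum_{n\ge1}H_n\lambda^n,\qquad \log\hat a=\sum_{n\ge1}H_{-n}\lambda^n,\qquad H_0=-\sum\log w,\label{H}
\end{equation}
for small $\lambda$. Only the differential of $H_0$ is used, so any local branch will do. For example,
$$
H_1=\sum rq^+,\qquad H_2=\sum\big(wr^-q^+-\tfrac12(rq^+)^2\big).
$$
For a functional $F$, write $\delta F=(F_q,F_r)^T\in\cv$, where $(F_q)_k=\partial F/\partial q_k$ and $(F_r)_k=\partial F/\partial r_k$. We set
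$$
Y_n=w\,\delta H_n\qquad(n\in\Z),
$$
which agrees with the earlier definition of $Y_0$.

\subsection{The resolvent identities, by moving the end of a rod}

\begin{thm}\label{THM:rods}
For every $n\in\Z$ we have $Y_n=L^nY_0$ and $c(Y_n)=0$. In particular, for small $\lambda$,
$$
(I-\lambda L)^{-1}Y_0=w\,\delta(H_0+\log a),\qquad
(I-\lambda L^{-1})^{-1}Y_0=w\,\delta(H_0+\log\hat a).
$$
\end{thm}

\pf Let $\alpha_k$ and $\beta_k$ be the total weights of the configurations lying strictly to the left and strictly to the right of $k$. The weights of those with an unfinished rod reaching $k$ from the left or from the right are
$$
x_k=\sum_{j<k}\alpha_jr_j\lambda^{k-j},\qquad y_k=\sum_{j>k}\lambda^{j-k}q_j\beta_j .
$$
Looking at the nearest site, we have
\begin{equation}
x=\lambda(x+r\alpha)^-,\quad y=\lambda(y+q\beta)^+,\quad
\alpha^+=\alpha+qx,\quad \beta^-=\beta+ry.\label{step}
\end{equation}
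A given site is vacant, a right end, a left end, or interior to a rod. Accordingly, at every site,
\begin{equation}
a=\alpha\beta+qx\beta+r\alpha y+xy,\qquad\mbox{so}\qquad a_q=x\beta,\quad a_r=\alpha y.\label{four}
\end{equation}

Now take
$$
Y=\sum_{n\ge0}\lambda^nY_n=\bpm u\\ v\epm=\bpm r+wa_q/a\\ q+wa_r/a\epm,
\qquad\mbox{for which}\qquad \frac{qu-rv}{w}=\frac{qa_q-ra_r}{a}.
$$
Then $aA_k=\sum_{j\ge k}(q_j\,\partial a/\partial q_j-r_j\,\partial a/\partial r_j)$. This counts each configuration as many times as it has right ends in $[k,\infty)$, minus the number of its left ends there. That difference is $1$ if some rod contains both $k-1$ and $k$, and $0$ otherwise. Taken over all of $\Z$ it is always $0$, so $c(Y)=0$.

Thus $aA$ consists of the second and fourth terms of $a$ in \eqref{four}, and $aA^+$ of the third and fourth. Together with \eqref{step} and $w+qr=1$, this gives
\begin{align*}
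a(u-r+rA)&=wx\beta+r(qx\beta+xy)=x\beta^-,\\
a(u-rA^+)&=wx\beta+r(qx\beta+\alpha\beta)=(x+r\alpha)\beta,\\
a(v-q+qA^+)&=w\alpha y+q(r\alpha y+xy)=y\alpha^+,\\
a(v-qA)&=w\alpha y+q(r\alpha y+\alpha\beta)=(y+q\beta)\alpha .
\end{align*}
The first two relations in \eqref{step}, which move the end of the unfinished rod by one site, now yield
\begin{equation}
u-r+rA=\lambda(u-rA^+)^-,\qquad v-q+qA^+=\lambda(v-qA)^+.\label{slide}
\end{equation}
Since $PY_0=Y_0$, these say that $P(Y-Y_0)=\lambda DNY$. By Lemma \ref{LEM:factor}, $Y=Y_0+\lambda LY$. Comparing powers of $\lambda$, here and in $c(Y)=0$, proves the theorem for $n\ge0$. The exchange gives it for $n\le0$. \epf

\begin{rmk}\rm
Put $\lambda=z^{-2}$ and $\phi_k=z^k(\alpha_k,zx_k)^T$. By \eqref{step},
$$
\phi_{k+1}=\bpm z&q_k\\ r_k&1/z\epm\phi_k .
$$
Moreover $z^{-k}\phi_k\to(1,0)^T$ as $k\to-\infty$, and $\alpha_k\to a$ as $k\to+\infty$. So $a(z^{-2})$, and likewise $\hat a(z^2)$, are the usual scattering coefficients, and the products in \eqref{four} are squared eigenfunctions. The $H_n$ are therefore the classical constants of motion, and Theorem \ref{THM:rods} contains the resolvent identities of \cite[Theorem 2]{EL}. This identification is not used below.
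\end{rmk}

\section{Geometry: the two brackets of AL}

We now express the structures of \cite{EL} through the form $\omega$, and read off their properties from Lemma \ref{LEM:green} and Theorem \ref{THM:rods}.

\subsection{The operators $\cj$, $\cR$ and $\ck$}

The definitions are those of \cite{EL}. Let
$$
\sigma_1=\bpm0&1\\1&0\epm,\qquad\sigma_3=\bpm1&0\\0&-1\epm,\qquad\tau=\bpm0&1\\-1&0\epm.
$$
The tangent space $\cv$ carries the bilinear form $\langle Y,Y'\rangle=-\sum(uv'+vu')/w$. The corresponding gradient is $\nabla F=-w\sigma_1\delta F$, and $^*$ denotes the corresponding adjoint. Set
\begin{gather*}
\cj=-i\sigma_3,\qquad \cl_+=L+L^{-1},\qquad \cl_-=\sigma_3\cl_+^*\sigma_3,\\
\cR=\tau(\cl_++\cl_-)\tau^{-1},\qquad \ck=\cR\cj .
\end{gather*}
The two brackets are $\{F,G\}_\cj=\langle\nabla F,\cj\nabla G\rangle$ and $\{F,G\}_\ck=\langle\nabla F,\ck\nabla G\rangle$.

Since $\omega(Y,Y')=\langle Y,\sigma_3Y'\rangle$, we have $\cl_-=\cl_+^\dagger$. Directly from the definitions,
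\begin{equation}
\cj\nabla F=i\tau(w\,\delta F),\qquad \langle\nabla F,i\tau Z\rangle=i\,\omega(w\,\delta F,Z),\label{dict}
\end{equation}
and hence
\begin{equation}
\{F,G\}_\cj=i\,\omega(w\,\delta F,w\,\delta G),\qquad
\{F,G\}_\ck=i\,\omega\big(w\,\delta F,(\cl_++\cl_+^\dagger)\,w\,\delta G\big).\label{brackets}
\end{equation}
The first is the Poisson bracket of a constant multiple of the symplectic form $\sum dq_k\wedge dr_k/w_k$. This form is closed because each of its terms involves only two variables.

\subsection{The kernel condition}

\begin{prop}\label{PROP:kernel}
For all $m,n\in\Z$,
$$
\cl_-Y_n=\cl_+Y_n=Y_{n+1}+Y_{n-1},\qquad \omega(Y_m,Y_n)=0.
$$
\end{prop}

\pf By Theorem \ref{THM:rods}, $c(Y_n)=c(LY_n)=0$. Lemma \ref{LEM:green} then gives $\omega(LY,Y_n)=\omega(Y,Y_{n+1})$ for every $Y$; that is, $L^\dagger Y_n=Y_{n+1}$ for every $n$. Hence $\cl_-=L^\dagger+(L^\dagger)^{-1}$ acts on the $Y_n$ exactly as $\cl_+$ does. Also,
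$$
\omega(Y_m,Y_n)=\omega\big(Y_m,(L^\dagger)^nY_0\big)=\omega(L^nY_m,Y_0)=c(Y_{m+n})=0.
$$
\epf

\subsection{The bi-Hamiltonian theorem}

For $n\ge0$, define
$$
X_{(n)}=\cR^n\cj\nabla H_0,\qquad \tilde H_n=2^n\sum_{j=0}^n\binom nj H_{n-2j}.
$$

\begin{thm}[Ercolani--Lozano]\label{THM:main}
The operator $\ck$ is skew-symmetric, and its bracket is almost Poisson (skew, and obeying the Leibniz rule). Moreover, on $\cc$:
\begin{itemize}
\item[(i)] The fields $X_{(n)}$ commute, and the $\tilde H_n$ are in involution for both brackets.
\item[(ii)] The flow of $X_{(1)}$ is the AL system \eqref{AL}, up to a constant rescaling of time.
\item[(iii)] The flow of $X_{(n)}$ is the Chiu--Ladik equation $((-r,q)^T)_t=i\,2^n\cl_+^n(r,q)^T$.
\item[(iv)] The Lenard relations $X_{(n)}=\cj\nabla\tilde H_n=\ck\nabla\tilde H_{n-1}$ hold for all $n\ge1$.
\end{itemize}
\end{thm}

\pf The form $\omega$ is skew and $\cl_++\cl_+^\dagger$ is self-adjoint for it, so the second bracket in \eqref{brackets} is skew. Every tangent vector is the gradient of some linear functional at the given point, so $\ck$ is skew-symmetric. The Leibniz rule holds because $\delta$ is a derivation.

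By \eqref{dict}, Proposition \ref{PROP:kernel} and the binomial theorem, for $n\ge0$,
\begin{equation}
X_{(n)}=i\tau(\cl_++\cl_-)^nY_0=i\,2^n\tau\cl_+^nY_0
=i\,2^n\tau\sum_{j=0}^n\binom njY_{n-2j}=\cj\nabla\tilde H_n.\label{chain}
\end{equation}
Applying $\tau^{-1}$ to $((q,r)^T)_t=i\,2^n\tau\cl_+^nY_0$ gives (iii). For $n\ge1$ we also have
$$
X_{(n)}=\cR X_{(n-1)}=\cR\cj\nabla\tilde H_{n-1}=\ck\nabla\tilde H_{n-1},
$$
which gives (iv).

Since $Y_1=w(r^-,q^+)^T$ and $Y_{-1}=w(r^+,q^-)^T$, formula \eqref{chain} gives $X_{(1)}=2iw\,(q^++q^-,\,-r^+-r^-)^T$. This is $-2$ times the field in \eqref{AL}, which proves (ii).

Finally, \eqref{brackets} and Proposition \ref{PROP:kernel} show that all the $H_n$, and hence all the $\tilde H_n$, are in involution for both brackets. The $X_{(n)}$ are the Hamiltonian fields of the $\tilde H_n$ for the Poisson bracket $\{\cdot,\cdot\}_\cj$, so they commute. This proves (i). \epf

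\begin{rmk}\rm
Each $H_n$ has real coefficients and equal degree in $q$ and $r$ in every monomial. When $r=-\overline q$ we therefore have $H_{-n}=\overline{H_n}$, and the $\tilde H_n$ are real.
\end{rmk}

\begin{rmk}\rm
The proof never needed a formula for $\cl_-$, but Lemma \ref{LEM:green} supplies one. Since $c(LY)=\omega(Y,L^\dagger Y_0)=\omega(Y,Y_1)$, the lemma reads
$$
(L-L^\dagger)Y=-\omega(Y,Y_0)\,Y_1-\omega(Y,Y_1)\,Y_0 .
$$
Adding the exchanged identity, in which $\omega$ changes sign, we get
$$
(\cl_+-\cl_-)Y=\omega(Y,Y_0)\,(Y_{-1}-Y_1)+\omega(Y,Y_{-1}-Y_1)\,Y_0 .
$$
These two terms are the operators $\mathcal D_1$ and $\mathcal D_2$ of \cite[Section 4.3]{EL}.
\end{rmk}

\section{Conclusion}

The bi-Hamiltonian character of the AL hierarchy rests on the factorization $PL=DN$, a Green identity for $L$, and the four-way count \eqref{four}. The count works because the non-local sum $A$ in the recursion operator has a direct meaning: it is the share of the total weight carried by configurations in which a rod covers a given bond. As in \cite{EL}, the term bi-Hamiltonian refers to the Lenard relations; the Jacobi identity for $\ck$ is neither used nor asserted here.

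It would be interesting to know whether the non-local terms in the recursion operators of other lattices can be read in the same way. Systems with larger transfer matrices, where one expects several kinds of rods, are a natural test.

\end{document}
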